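\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Frob}{Frob}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pc}{\mathcal{P}_{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[The Furusho--Jarossay expansion]{A short proof of the Furusho--Jarossay expansion of $p$-adic multiple $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

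\begin{document}

\begin{abstract}
Furusho and Jarossay expanded the values of the $p$-adic multiple $L$-function at positive integers in cyclotomic multiple harmonic values. We derive their theorem from one change of variables in the defining integral, which also gives the coefficients in closed form and shows that they are $p$-integral.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Kubota--Leopoldt $p$-adic $L$-function has a generalization $L_{p,r}$ to $r$ variables, constructed by Furusho, Komori, Matsumoto and Tsumura \cite{FKMT} as a $p$-adic counterpart of the multiple zeta function. It depends on an integer $c\geqslant2$ prime to $p$. We fix $c$, let $p$ vary in the set $\Pc$ of primes not dividing $c$, and study the values
\[
\mathcal{L}_p(\bn):=L_{p,r}\bigl((n_i)_r;(\omega^{-n_i})_r;(1)_r;c\bigr)
\]
at tuples $\bn=(n_i)_r=(n_1,\dots,n_r)$ of positive integers (Definition \ref{def:L}). We write $|\bn|=n_1+\dots+n_r$, and similarly for other tuples.

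A cyclotomic multiple harmonic value $\HH(\bw)$ collects, for all $p\in\Pc$, the weighted truncations at $p$ of a multiple zeta series twisted by $c$-th roots of unity (Definition \ref{def:H}). Jarossay introduced these elements of $\prod_{p\in\Pc}\Q_p(\mu_c)$ in his work on $p$-adic cyclotomic multiple zeta values \cite{J}.

The two objects are related by \cite[Theorem 1]{FJ}. We give a new proof of that theorem, including its explicit formula, in the following form. The notation is explained in \S\ref{sec:def}.

\begin{Theorem}\label{thm}
Let $\bn\in\N^r$.

\textup{(i)} We have
\begin{equation}\label{eq:main}
\bigl(p^{|\bn|}\mathcal{L}_p(\bn)\bigr)_{p\in\Pc}
=\sum_{\bl\in\N_0^r}\ \prod_{i=1}^r\binom{-n_i}{l_i}
\sum_{\bxi\in(\mu_c\setminus\{1\})^r}\ \sum_{\sigma\in\Sigma_r}
\beta_{\bl}\bigl(\bxi;e(\sigma)\bigr)\,\HH\bigl(\bw(\bl)_\sigma\bigr)^{\Frob^{-1}}.
\end{equation}
The coefficients $\beta_{\bl}(\bxi;e(\sigma))$ lie in $\Q(\mu_c)$, and the indices $\bw(\bl)_\sigma$ have depth at most $r$ and weight $|\bn|+|\bl|$. At every $p\in\Pc$ the term indexed by $\bl$ has valuation at least $|\bn|+|\bl|$, so the series converges uniformly in $p$.

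\textup{(ii)} The series \eqref{eq:main} and the series \eqref{eq:FJ} of Furusho and Jarossay have the same term for each $\bl$.
\end{Theorem}

The proof in \cite{FJ} works with Riemann sums of level $p^M$. Their range is decomposed, the dependence of each piece on $M$ is found by an induction on the depth, and the resulting coefficients are bounded with the von Staudt--Clausen theorem so that the limit in $M$ can be moved inside an infinite series. Fan \cite{Fan} recently evaluated these coefficients by a generating function, taking the expansion itself from \cite{FJ}. We know of no other proof of the expansion. We read its formula with the conventions of the restatement \cite[Theorem 3.15]{Fan}, which corrects some misprints (Remark \ref{rem:dictionary}).

Our point is that one can work with the measure and never truncate the integral. The restriction of Koblitz's measure $\mm_\eta$ to a residue class modulo $p$ is a rescaled copy of $\mm_{\eta^p}$. The binomial theorem then gives \eqref{eq:main} at once, with moments of an integral measure as coefficients. There is no induction, no denominator to estimate and no limit in $M$. The valuation bound also improves on that of \cite{FJ}, which is smaller by $r(1+\log(|\bl|+r)/\log p)$.

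The ingredients are known. The measure and its moments are due to Koblitz \cite{K} (see \cite[Propositions 1.8 and 1.15]{FKMT} for one and several variables), and its rescaling property is standard. Binomial expansion on residue classes underlies the classical formula \cite[Theorem 5.11]{W}. It is used in \cite{FJ} too, as is the sorting of the residues by their relative order. For part (ii) we borrow Fan's generating function. We prove everything that we use.

After fixing notation in \S\ref{sec:def}, we make the change of variables in \S\ref{sec:split} and compute the coefficients in \S\ref{sec:coef}. The theorem follows in \S\ref{sec:end}. Part (i) needs only Lemmas \ref{lem:split} and \ref{lem:moment}; Lemma \ref{lem:compare} serves to translate it into the notation of \cite{FJ}.

\section{Definitions}\label{sec:def}

This section introduces the objects which occur in \eqref{eq:main}.

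Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[a,b]=\{a,a+1,\dots,b\}$, and agree that $0^0=1$. For each $p\in\Pc$ fix an embedding $\Q(\mu_c)\hookrightarrow\Q_p(\mu_c)$. Let $\Frob_p$ be the automorphism of $\Q_p(\mu_c)$ over $\Q_p$ which raises the elements of $\mu_c$ to the $p$-th power, and put $(x_p)_p^{\Frob^{-1}}=(\Frob_p^{-1}x_p)_p$.

For $\xi\in\mu_c\setminus\{1\}$, Koblitz's measure on $\Z_p$ is given by
\begin{equation}\label{eq:measure}
\mm_\xi(j+p^N\Z_p)=\frac{\xi^j}{1-\xi^{p^N}}\qquad(0\leqslant j<p^N).
\end{equation}
The denominators are $p$-adic units, because $\prod_{\rho\in\mu_c\setminus\{1\}}(1-\rho)=c$. Hence, for any product of $r$ such measures and any continuous $f:\Z_p^r\to\Q_p(\mu_c)$, the integral, defined as the limit of Riemann sums, satisfies
\begin{equation}\label{eq:bound}
\Bigl|\int f\,\Bigr|_p\leqslant\sup|f|_p .
\end{equation}

\begin{Definition}[{\cite[Definition 1.16]{FKMT}}]\label{def:L}
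Put $y_i=x_1+\dots+x_i$, and let $(\Z_p^r)'$ be the set of $(x_i)_r\in\Z_p^r$ for which $y_1,\dots,y_r$ are units. The value $L_{p,r}((s_i)_r;(\omega^{k_i})_r;(1)_r;c)$ is the integral of $\prod_i\langle y_i\rangle^{-s_i}\omega(y_i)^{k_i}$ over $(\Z_p^r)'$ against the $r$-fold product of $\sum_{\eta\in\mu_c\setminus\{1\}}\mm_\eta$. Here $\omega$ is the Teichm\"uller character and $y=\omega(y)\langle y\rangle$. In particular,
\begin{equation}\label{eq:L}
\mathcal{L}_p(\bn)=\sum_{(\eta_i)_r\in(\mu_c\setminus\{1\})^r}\ \int_{(\Z_p^r)'}\prod_{i=1}^r y_i^{-n_i}\,d\mm_{\eta_i}(x_i).
\end{equation}
\end{Definition}

\begin{Definition}[{\cite{J}, \cite[Definition 3]{FJ}}]\label{def:H}
An index $\bw=((N_j)_k;(\epsilon_j)_k)\in\N^k\times\mu_c^k$ has \emph{depth} $k$ and \emph{weight} $N_1+\dots+N_k$. With $\epsilon_{k+1}=1$, its \emph{cyclotomic multiple harmonic value} is
\[
\HH(\bw)=\bigl(p^{N_1+\dots+N_k}H_p(\bw)\bigr)_{p\in\Pc},
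\qquad\text{where}\quad
H_p(\bw)=\sum_{0<m_1<\dots<m_k<p}\ \prod_{j=1}^k\frac{(\epsilon_{j+1}/\epsilon_j)^{m_j}}{m_j^{N_j}}.
\]
\end{Definition}

\begin{Definition}\label{def:beta}
Let $\bn\in\N^r$, $\bl=(l_i)_r\in\N_0^r$ and $\bxi=(\xi_i)_r\in(\mu_c\setminus\{1\})^r$, and put $\xi_{r+1}=1$.

(i) For $t\in\N^r$, put $t_0=0$. The \emph{descent vector} $e(t)\in\{0,1\}^r$ has $i$-th entry $1$ if $t_{i-1}>t_i$, and $0$ otherwise.

(ii) Let $\Sigma_r$ be the set of surjections $\sigma:[1,r]\to[1,k]$ with $1\leqslant k\leqslant r$, viewed as elements of $\N^r$. To $\sigma$ we attach the index $\bw(\bl)_\sigma=((N_j)_k;(\epsilon_j)_k)$ given by
\[
N_j=\sum_{i:\,\sigma(i)=j}(n_i+l_i),\qquad
\epsilon_j=\prod_{i:\,\sigma(i)\geqslant j}\frac{\xi_{i+1}}{\xi_i}.
\]

(iii) In $\Q(\mu_c)[[X_1,\dots,X_r]]$ put $Y_i=X_i+\dots+X_r$ and $z_i=\xi_i\exp(Y_i)$. For $e\in\{0,1\}^r$ define $\beta_{\bl}(\bxi;e)\in\Q(\mu_c)$ by
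\begin{equation}\label{eq:beta}
\prod_{i=1}^r\frac{z_i^{e_i}}{1-z_i}=\sum_{\bl\in\N_0^r}\beta_{\bl}(\bxi;e)\frac{X^{\bl}}{\bl!},
\qquad\text{where}\quad\frac{X^{\bl}}{\bl!}=\prod_{i=1}^r\frac{X_i^{l_i}}{l_i!}.
\end{equation}
\end{Definition}

Nothing in Definition \ref{def:beta} depends on $p$. For $e=0$ the numbers $\beta_{\bl}(\bxi;e)$ are the twisted multiple Bernoulli numbers $\mathfrak{B}_{\bl}(\bxi)$ of \cite[Definition 1.4]{FKMT}, with all parameters $\gamma_j$ equal to $1$.

\section{Splitting of the integral into residue classes}\label{sec:split}

We fix $p\in\Pc$ and cut $(\Z_p^r)'$ according to the residues of $y_1,\dots,y_r$ modulo $p$. Given $e\in\{0,1\}^r$ and variables $v_1,\dots,v_r$, we write
\[
u_i=(v_1+e_1)+\dots+(v_i+e_i).
\]

\begin{Lemma}\label{lem:split}
Let $\eta_i\in\mu_c\setminus\{1\}$ and $\xi_i=\eta_i^p$ for $1\leqslant i\leqslant r$. Then, with $e=e(t)$ in the term indexed by $t$,
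\[
\int_{(\Z_p^r)'}\prod_{i=1}^r y_i^{-n_i}\,d\mm_{\eta_i}(x_i)
=\sum_{t\in[1,p-1]^r}\Bigl(\prod_{i=1}^r\eta_i^{t_i-t_{i-1}}\Bigr)
\int_{\Z_p^r}\prod_{i=1}^r\xi_i^{e_i}(t_i+pu_i)^{-n_i}\,d\mm_{\xi_i}(v_i).
\]
\end{Lemma}

\begin{proof}
For $0\leqslant a<p$ and $0\leqslant j<p^N$, formula \eqref{eq:measure} gives $\mm_\eta(a+pj+p^{N+1}\Z_p)=\eta^a\,\mm_{\eta^p}(j+p^N\Z_p)$. So for continuous $f$,
\begin{equation}\label{eq:scale}
\int_{a+p\Z_p}f(x)\,d\mm_\eta(x)=\eta^a\int_{\Z_p}f(a+pv)\,d\mm_{\eta^p}(v).
\end{equation}
The set $(\Z_p^r)'$ is the disjoint union, over $t\in[1,p-1]^r$, of the sets on which $y_i\equiv t_i \pmod p$ for all $i$. The set attached to $t$ is the box $\prod_i(a_i+p\Z_p)$, where
\[
a_i=t_i-t_{i-1}+pe_i\in[0,p-1].
\]
Apply \eqref{eq:scale} in each variable. The substitution $x_i=a_i+pv_i$ gives $y_i=t_i+pu_i$, and $\eta_i^{a_i}=\eta_i^{t_i-t_{i-1}}\xi_i^{e_i}$.
\end{proof}

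Next we sort the tuples $t$. If $m_1<\dots<m_k$ are the distinct entries of $t\in[1,p-1]^r$, then $t_i=m_{\sigma(i)}$ for a unique $\sigma\in\Sigma_r$, and $e(t)=e(\sigma)$. Let $\delta_\sigma$ be the set, possibly empty, of those $t$ which give $\sigma$. We have $\prod_i\xi_i^{t_i-t_{i-1}}=\prod_i(\xi_i/\xi_{i+1})^{t_i}$, and $\prod_{\sigma(i)=j}\xi_i/\xi_{i+1}=\epsilon_{j+1}/\epsilon_j$ in the notation of Definition \ref{def:beta}(ii). Therefore
\begin{equation}\label{eq:sort}
\sum_{t\in\delta_\sigma}\ \prod_{i=1}^r\frac{\xi_i^{t_i-t_{i-1}}}{t_i^{n_i+l_i}}=H_p\bigl(\bw(\bl)_\sigma\bigr).
\end{equation}

\section{Computation of the coefficients}\label{sec:coef}

We identify the numbers $\beta_{\bl}(\bxi;e)$ first with moments, and then with sums of the coefficients used in \cite{FJ}.

\begin{Lemma}\label{lem:moment}
For every $p\in\Pc$ we have
\[
\beta_{\bl}(\bxi;e)=\int_{\Z_p^r}\prod_{i=1}^r\xi_i^{e_i}u_i^{l_i}\,d\mm_{\xi_i}(v_i).
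\]
In particular $|\beta_{\bl}(\bxi;e)|_p\leqslant1$.
\end{Lemma}

\begin{proof}
For a polynomial $f$, the Riemann sums of $f(v)-\xi f(v+1)$ telescope, and
\[
\int_{\Z_p}\bigl(f(v)-\xi f(v+1)\bigr)\,d\mm_\xi(v)=\lim_{N\to\infty}\frac{f(0)-\xi^{p^N}f(p^N)}{1-\xi^{p^N}}=f(0).
\]
Applied to each coefficient of the formal series $\exp(vY)$, this says that $\int\exp(vY)\,d\mm_\xi(v)=1/(1-\xi\exp Y)$. Since $\sum_iu_iX_i=\sum_i(v_i+e_i)Y_i$, the integrals in the statement have the generating series
\[
\prod_{i=1}^r\xi_i^{e_i}\int_{\Z_p}\exp\bigl((v_i+e_i)Y_i\bigr)\,d\mm_{\xi_i}(v_i)=\prod_{i=1}^r\frac{z_i^{e_i}}{1-z_i},
\]
which is \eqref{eq:beta}. The bound follows from \eqref{eq:bound}.
\end{proof}

The rest of this section concerns only Theorem \ref{thm}(ii). We recall the data in which the formula of \cite{FJ} is written. Let $E_r$ be the set of triples $J=(P_1,P_2,P_3)$ with $[1,r]=P_1\amalg P_2\amalg P_3$ and $1\in P_2$. Let $\Sigma_J$ be the set of $\sigma\in\Sigma_r$ whose descent vector is $0$ on $P_1$ and $1$ on $P_3$. Write $P_2=\{i_1<\dots<i_s\}$ and $i_{s+1}=r+1$, and put
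\[
I_a=[i_a,i_{a+1}-1],\qquad
\lambda_a=\sum_{i\in I_a}l_i,\qquad
\kappa_a=\#(P_3\cap I_a),\qquad
\theta_J=\prod_{j\in P_3}\xi_j\cdot\prod_{a=2}^s\xi_{i_a}^{-\kappa_{a-1}}.
\]
For $h\in\N$ let
\[
\mathcal{S}^{J,\bl,\bxi}(h)=\sum_{w_1,\dots,w_s}\ \prod_{a=1}^s\xi_{i_a}^{w_a-w_{a-1}}w_a^{\lambda_a},
\]
where $w_0=0$ and the sum is over the integers with $0\leqslant w_1<h$ and $\kappa_{a-1}h<w_a-w_{a-1}<(\kappa_{a-1}+1)h$ for $2\leqslant a\leqslant s$.

\begin{Lemma}\label{lem:compare}
There are unique $\mathcal{B}^{J,\bl,\bxi}_{m,\rho}\in\Q(\mu_c)$, for $0\leqslant m\leqslant|\bl|$ and $\rho\in\mu_c$, such that $\mathcal{S}^{J,\bl,\bxi}(h)=\sum_{m,\rho}\mathcal{B}^{J,\bl,\bxi}_{m,\rho}h^m\rho^h$ for all $h\in\N$. For each $\sigma\in\Sigma_r$ they satisfy
\begin{equation}\label{eq:compare}
\sum_{J:\,\sigma\in\Sigma_J}\ \sum_{\rho\in\mu_c}\theta_J\,\rho\,\mathcal{B}^{J,\bl,\bxi}_{0,\rho}
=\beta_{\bl}\bigl(\bxi;e(\sigma)\bigr)\prod_{i=1}^r(1-\xi_i).
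\end{equation}
\end{Lemma}

\begin{proof}
As in the proof of \cite[Theorem 2.7]{Fan}, we sum a geometric series in each difference $w_a-w_{a-1}$:
\[
\sum_{\bl}\mathcal{S}^{J,\bl,\bxi}(h)\frac{X^{\bl}}{\bl!}
=\sum_{w_1,\dots,w_s}\prod_{a=1}^s z_{i_a}^{w_a-w_{a-1}}
=\frac{1-z_1^h}{1-z_1}\prod_{a=2}^s z_{i_a}^{\kappa_{a-1}h}\,\frac{z_{i_a}-z_{i_a}^h}{1-z_{i_a}}.
\]
The right-hand side is a polynomial in the series $z_i^h=\xi_i^h\exp(hY_i)$, with coefficients independent of $h$. This proves that the $\mathcal{B}_{m,\rho}^{J,\bl,\bxi}$ exist. They are unique because the functions $h\mapsto h^m\rho^h$ on $\N$ are linearly independent.

The map $\sum b_{m,\rho}h^m\rho^h\mapsto\sum\rho\,b_{0,\rho}$ is a homomorphism of $\Q(\mu_c)$-algebras. Applied coefficientwise, it sends $z_i^h$ to $\xi_i$. Hence
\[
\sum_{\bl}\sum_{\rho}\theta_J\,\rho\,\mathcal{B}^{J,\bl,\bxi}_{0,\rho}\frac{X^{\bl}}{\bl!}
=\frac{1-\xi_1}{1-z_1}\prod_{i\in P_2\setminus\{1\}}\frac{z_i-\xi_i}{1-z_i}\ \prod_{j\in P_3}\xi_j .
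\]
Let $e=e(\sigma)$, so that $e_1=0$. To choose $J$ with $\sigma\in\Sigma_J$ is to decide, for each $i\geqslant2$, whether $i\in P_2$; if not, then $i\in P_1$ when $e_i=0$ and $i\in P_3$ when $e_i=1$. The sum of the last display over these $J$ is therefore
\[
\frac{1-\xi_1}{1-z_1}\prod_{i=2}^r\Bigl(\frac{z_i-\xi_i}{1-z_i}+\xi_i^{e_i}\Bigr)
=\prod_{i=1}^r\frac{(1-\xi_i)\,z_i^{e_i}}{1-z_i}.
\]
Comparison with \eqref{eq:beta} gives \eqref{eq:compare}.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm}}\label{sec:end}

It remains to insert the binomial series into Lemma \ref{lem:split}.

\begin{proof}[Proof of Theorem \ref{thm}]
(i) Fix $p\in\Pc$. Since $\eta\mapsto\eta^p$ permutes $\mu_c\setminus\{1\}$, we may index the sum \eqref{eq:L} by $\bxi$, with $\eta_i=\Frob_p^{-1}(\xi_i)$. For $t_i\in[1,p-1]$, the series
\[
p^{n_i}(t_i+pu_i)^{-n_i}=\sum_{l_i\geqslant0}\binom{-n_i}{l_i}\Bigl(\frac{p}{t_i}\Bigr)^{n_i+l_i}u_i^{l_i}
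\]
converges uniformly for $u_i\in\Z_p$. By \eqref{eq:bound}, the product of these $r$ series can be integrated term by term. Lemmas \ref{lem:split} and \ref{lem:moment} thus give
\[
p^{|\bn|}\mathcal{L}_p(\bn)=\sum_{\bl}\ \prod_{i=1}^r\binom{-n_i}{l_i}\sum_{\bxi}\ \sum_{t\in[1,p-1]^r}
\beta_{\bl}\bigl(\bxi;e(t)\bigr)\,p^{|\bn|+|\bl|}\Frob_p^{-1}\Bigl(\prod_{i=1}^r\frac{\xi_i^{t_i-t_{i-1}}}{t_i^{n_i+l_i}}\Bigr).
\]
Grouping the $t$ into the sets $\delta_\sigma$ and using \eqref{eq:sort}, we obtain the component at $p$ of \eqref{eq:main}.

The assertions about coefficients, depth and weight hold by Definition \ref{def:beta}. In the last display all factors besides $p^{|\bn|+|\bl|}$ are $p$-integral. So the term indexed by $\bl$ has absolute value at most $p^{-|\bn|-|\bl|}\leqslant2^{-|\bn|-|\bl|}$, and the convergence is uniform in $p$.

(ii) Substitute \eqref{eq:compare} into \eqref{eq:main} and exchange the finite sums over $\sigma$ and $J$. This leaves the term indexed by each $\bl$ unchanged, and yields
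\begin{multline}\label{eq:FJ}
\bigl(p^{|\bn|}\mathcal{L}_p(\bn)\bigr)_{p\in\Pc}
=\sum_{\bl\in\N_0^r}\ \sum_{\bxi\in(\mu_c\setminus\{1\})^r}\ \sum_{J\in E_r}\ \sum_{\rho\in\mu_c}
\frac{\theta_J\,\rho}{\prod_{i=1}^r(1-\xi_i)}\\
\times\prod_{i=1}^r\binom{-n_i}{l_i}\cdot\mathcal{B}^{J,\bl,\bxi}_{0,\rho}
\sum_{\sigma\in\Sigma_J}\HH\bigl(\bw(\bl)_\sigma\bigr)^{\Frob^{-1}},
\end{multline}
which is the formula of Furusho and Jarossay.
\end{proof}

\begin{Remark}\label{rem:dictionary}
Here is the dictionary between \eqref{eq:FJ} and \cite[(4.7)]{FJ}, restated in \cite[Theorem 3.15]{Fan}. Our $\mathcal{B}^{J,\bl,\bxi}_{0,\rho}$ is the coefficient $\mathcal{B}_{0,\rho}$ with superscript $((\lambda_a)_s,(\xi_{i_a}^{-1})_s,(\kappa_a)_{s-1})$. The sets $\delta_\sigma$ with $\sigma\in\Sigma_J$ are the quasi-simplices $\delta\in\Delta(T_{r,J})$. The variable $\epsilon$ of those papers is constrained to equal
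\[
\rho\prod_{j\in P_3}(\xi_j/\xi_{j^+})^{\kappa'_j},
\]
where $j^+$ is the successor of $j$ in $P_2\cup P_3\cup\{r+1\}$, and $\kappa'_j=\#(P_3\cap[i_a,j])$ for $j\in I_a$. The factors with $j\in I_a$ telescope to $\xi_{i_{a+1}}^{-\kappa_a}\prod_{j\in P_3\cap I_a}\xi_j$, so $\epsilon=\theta_J\rho$.

On three points we follow \cite{Fan} rather than the letter of the arXiv text of \cite{FJ}. The quasi-simplices have support $[1,r]$; the number $\kappa_a$ counts all elements of $P_3$ between two consecutive elements of $P_2$; and $\bw(\bl)_\sigma$ is formed with $\xi_{i+1}/\xi_i$ rather than its inverse. To see that the last correction is needed, take $r=1$, $c=3$ and $p=2$. Then $\mathcal{L}_2(n)\equiv\sum_{\eta\neq1}\eta/(1-\eta^2)=0\pmod 2$ by \eqref{eq:L}, while the inverse convention would give $\sum_{\xi\neq1}\xi/(1-\xi)=-1$ modulo $2$.
\end{Remark}

\begin{Example}
For $r=1$, formula \eqref{eq:main} reads
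\[
\bigl(p^n\mathcal{L}_p(n)\bigr)_{p\in\Pc}
=\sum_{l\geqslant0}\binom{-n}{l}\sum_{\xi\in\mu_c\setminus\{1\}}\mathfrak{B}_l(\xi)\,\HH(n+l;\xi^{-1})^{\Frob^{-1}}.
\]
For $r=2$ there are three surjections, $(1,1)$, $(1,2)$ and $(2,1)$, and only the last has a descent. With $b_i=n_i+l_i$, the sum over $\sigma$ in \eqref{eq:main} is
\begin{multline*}
\mathfrak{B}_{l_1,l_2}(\xi_1,\xi_2)\Bigl(\HH(b_1+b_2;\xi_1^{-1})+\HH(b_1,b_2;\xi_1^{-1},\xi_2^{-1})\Bigr)^{\Frob^{-1}}\\
+\bigl(\mathfrak{B}_{l_1,l_2}(\xi_1,\xi_2)-\mathfrak{B}_{l_1+l_2}(\xi_1)\bigr)\,\HH(b_2,b_1;\xi_1^{-1},\xi_1^{-1}\xi_2)^{\Frob^{-1}}.
\end{multline*}
\end{Example}

\begin{Remark}
The argument also covers the variant of \cite[Remark 9]{FJ}, in which \eqref{eq:L} is taken over the set where no $y_i$ is divisible by $p^\alpha$. One splits into classes modulo $p^\alpha$, replaces $p$ by $p^\alpha$ in Definition \ref{def:H} and in the factor $p^{|\bn|}$, and replaces $\Frob$ by $\Frob^\alpha$. The coefficients are the same. So is the valuation bound, because $p^\alpha/t\in p\Z_p$ for $0<t<p^\alpha$.
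\end{Remark}

\end{document}
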